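\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,epigraph,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LC}{\mathrm{LC}}
\newcommand{\UV}{\mathrm{UV}}

\title{\bf Bounded cohomology of homeomorphism groups of Menger and Hilbert cube manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

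\begin{document}
\maketitle

\begin{abstract}
We prove that the homeomorphism groups of the Menger compacta \(\mu^n\), \(n\geq1\), and of the Hilbert cube are boundedly acyclic. More generally, if \(X\) is a compact connected manifold modelled on one of these spaces, then \(\Homeo(X)\) has the same bounded cohomology as an explicit group of homotopy classes of self-equivalences of \(X\). For manifolds modelled on \(\mu^2\), this group is \(\Out(\pi_1X)\).
\end{abstract}

\tableofcontents

\section{Introduction}

\epigraph{\it I could be bounded in a nutshell, and count myself a king of infinite space.}{William Shakespeare,\\ \textit{Hamlet}}

The bounded cohomology of a homeomorphism group is where Milnor--Wood inequalities and quasi-morphisms are recorded, and it has been determined for rather few spaces. Throughout, groups are discrete and coefficients are real. A group \(\Gamma\) is \emph{boundedly acyclic} if \(H^q_b(\Gamma)=0\) for all \(q\geq1\).

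The first non-amenable example was \(\Homeo_c(\mathbb R^m)\), found by Matsumoto and Morita \cite{MM} by refining Mather's acyclicity theorem \cite{Mather}. Their result is now covered by general criteria for groups whose supports can be displaced \cite{Monod,CFLM}. Compact spaces call for other methods. Monod and Nariman \cite{MN} determined the bounded cohomology for the circle and the closed \(2\)-disc, and in low degrees for spheres; a preprint of Zhou \cite{Zhou} treats spheres of dimension at least four. Fournier-Facio, Monod and Nariman \cite{FMN} proved bounded acyclicity for Euclidean spaces and for discs relative to the boundary. On the other hand, Bowden, Hensel and Webb \cite{BHW} showed that \(H^2_b(\Homeo_0(S))\) is infinite-dimensional when \(S\) is a closed orientable surface of positive genus.

Here we consider the Menger compacta \(\mu^n\), the Hilbert cube \(\mu^\infty=Q=[0,1]^{\mathbb N}\), and the compact manifolds modelled on them.

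\subsection{Bounded acyclicity}

Sergiescu and Tsuboi \cite{ST} proved that \(\Homeo(\mu^n)\) is acyclic for finite \(n\), and Tsuboi \cite{Tsuboi} proved that each of its elements is a commutator. Together these results give \(H^2_b(\Homeo(\mu^n))=0\). The bounded analogue of the Sergiescu--Tsuboi theorem was established by Andritsch \cite{Andritsch} for the Cantor set \(\mu^0\). As far as we know, it has remained open in every positive dimension.

\begin{theorem}\label{thm: main}
For \(1\leq n\leq\infty\), the group \(\Homeo(\mu^n)\) is boundedly acyclic. So is \(\Homeo_c(\mu^n\setminus Z)\) for every \(Z\)-set \(Z\subset\mu^n\).
\end{theorem}

The definition of a \(Z\)-set is recalled in Section~\ref{subsec: manifolds}. Finite sets are examples, and every compactum of dimension at most \(n\) embeds in \(\mu^n\) as a \(Z\)-set.

\subsection{Menger and Hilbert cube manifolds}

Let \(X\) be a compact connected \(\mu^n\)-manifold. For finite \(n\), two maps into \(X\) are \emph{\((n-1)\)-homotopic} if they become homotopic after precomposition with any map from a compactum of dimension at most \(n-1\). Let \(\EE(X)\) be the group of \((n-1)\)-homotopy classes of self-maps of \(X\) inducing isomorphisms on \(\pi_k\) for \(k<n\). For \(n=\infty\), ``\((n-1)\)-homotopic'' means homotopic. In this case \(X\cong K\times Q\) for a finite complex \(K\), and \(\EE(X)\) denotes the group of homotopy classes of simple self-equivalences of \(K\).

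\begin{theorem}\label{thm: manifolds}
Let \(1\leq n\leq\infty\) and let \(X\) be a compact connected \(\mu^n\)-manifold. The group of homeomorphisms of \(X\) that are \((n-1)\)-homotopic to the identity is boundedly acyclic, and
\[H^q_b(\Homeo(X))\cong H^q_b(\EE(X))\qquad\text{for all }q\geq0.\]
\end{theorem}

\begin{corollary}\label{cor: out}
If \(X\) is a compact connected \(\mu^2\)-manifold, then \(H^q_b(\Homeo(X))\cong H^q_b(\Out(\pi_1X))\) for all \(q\geq 0\).
\end{corollary}

\begin{remark}
For a closed surface \(S\), the map \(h\mapsto h\times\Id\) sends \(\Homeo_0(S)\) into the boundedly acyclic group of Theorem~\ref{thm: manifolds} for \(X=S\times Q\). Hence no non-zero bounded class of positive degree on \(\Homeo_0(S)\) extends to \(\Homeo(S\times Q)\). This applies to the classes of \cite{BHW}.
\end{remark}

\subsection{Germs along a core}

Monod and Nariman let a homeomorphism group act on tuples of germs at points. The difficulty in pushing this to all degrees lies in the stabilisers: once three germs are fixed, supports can no longer be displaced.

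We use germs along a \emph{core}, that is, a copy of \(X\) embedded in \(X\) as a \(Z\)-set. The stabiliser of one such germ does have displaceable supports. The stabiliser of several consists of the homeomorphisms that are trivial near a finite union of cores, which is again a \(Z\)-set. We can therefore treat all \(Z\)-sets simultaneously, by induction on the degree (Theorem~\ref{thm: uniform}).

Relative to a non-empty \(Z\)-set, any two cores under consideration overlap, and there are many orbits of tuples. We contract the orbit complex by means of a new core that branches off very close to the \(Z\)-set, before the given cores have separated from one another. The use of germs, of ultralimits and of vanishing moduli comes from \cite{MN}. The cutting argument in Lemma~\ref{lem: germs} adapts the classical proof of uniqueness of collars; compare \cite[Essay~I, Appendix~A]{KS}.

Our relative groups are trivial on a neighbourhood of the \(Z\)-set, and the argument does not answer the following question, whose analogue for the boundary of a disc is settled in \cite{FMN}.

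\begin{question}
Is the pointwise stabiliser of a \(Z\)-set in \(\Homeo(\mu^n)\) boundedly acyclic?
\end{question}

\section{Preliminaries}

We collect the tools from bounded cohomology and from the topology of \(\mu^n\)-manifolds that will be needed. A compactum is a compact metrisable space, and maps between spaces are continuous.

\subsection{Bounded cohomology and vanishing moduli}

If \(\Gamma\) acts on a set \(E\), the spaces \(\ell^\infty(E^{q+1})^\Gamma\) form a complex under the simplicial coboundary \(\delta\). When \(E\) is non-empty and the action is free, its cohomology is \(H^*_b(\Gamma)\). The next definition is a variant of one in \cite{MN}.

\begin{definition}[Vanishing modulus]
For \(q\geq1\), let \(m_q(\Gamma)\in[0,\infty]\) be the infimum of the constants \(C\) with the following property: for every non-empty free \(\Gamma\)-set \(E\), every cocycle \(c\in\ell^\infty(E^{q+1})^\Gamma\) has an invariant primitive of norm at most \(C\|c\|\).
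\end{definition}

\begin{lemma}\label{lem: moduli}
We have \(H^q_b(\Gamma)=0\) if and only if \(m_q(\Gamma)<\infty\). If \(\Gamma_0\lhd\Gamma\) has amenable quotient, then \(m_q(\Gamma)\leq m_q(\Gamma_0)\).
\end{lemma}
\begin{proof}
If \(H^q_b(\Gamma)=0\), the open mapping theorem provides a constant for \(E=\Gamma\). For any other \(E\), choose equivariant maps \(E\to\Gamma\to E\). Their composite is chain homotopic to the identity through the prism operator, whose norm is bounded in terms of \(q\). Thus \(m_q(\Gamma)<\infty\). The converse is clear. For the last assertion, average a \(\Gamma_0\)-invariant primitive using an invariant mean on \(\Gamma/\Gamma_0\).
\end{proof}

\begin{theorem}[Theorem~1.3, \cite{CFLM}]\label{thm: ccc}
Suppose that for every finitely generated \(\Gamma_1<\Gamma\) there is \(t\in\Gamma\) such that \(\Gamma_1\) commutes with \(t^p\Gamma_1t^{-p}\) for all \(p\geq1\). Then \(\Gamma\) is boundedly acyclic.
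\end{theorem}

The following is a quantitative form of \cite[Theorem~3.3]{MN}.

\begin{proposition}\label{prop: double complex}
Let \(d\geq1\) and \(C>0\), and let \(\Gamma\) act on a non-empty set \(Y\). Suppose that:
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item for \(0\leq p<d\), the stabiliser of every point of \(Y^{p+1}\) satisfies \(m_{d-p}<C\);
\item every cocycle \(c\in\ell^\infty(Y^{d+1})^\Gamma\) has an invariant primitive of norm at most \(\|c\|\).
\end{enumerate}
Then \(m_d(\Gamma)\) is bounded by a constant depending only on \(d\) and \(C\).
\end{proposition}
\begin{proof}
Let \(E\) be a non-empty free \(\Gamma\)-set. For \(p\geq-1\) and \(q\geq0\), put
\[L^{p,q}=\ell^\infty(Y^{p+1}\times E^{q+1})^\Gamma,\]
with commuting coboundaries \(\delta_Y\) and \(\delta_E\). Choose an equivariant map \(\pi\colon E\to Y\). Inserting \(\pi(e_0)\) as the first \(Y\)-variable defines a contraction \(s\) for \(\delta_Y\), of norm at most one. Moreover, \(L^{p,\bullet}\) is the \(\ell^\infty\)-product of the complexes \(\ell^\infty(E^{\bullet+1})^{\Gamma_\sigma}\), where \(\sigma\) runs over orbit representatives in \(Y^{p+1}\).

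Let \(c\in L^{-1,d}\) be a cocycle and set \(b_{-1}=c\). By (a), we can successively choose \(b_p\in L^{p,d-1-p}\), for \(0\leq p<d\), with
\[\delta_Eb_p=\delta_Yb_{p-1},\qquad \|b_p\|\leq C\|\delta_Yb_{p-1}\|.\]
The element \(\delta_Yb_{d-1}\in L^{d,0}\) is killed by \(\delta_E\), so it is an invariant cocycle on \(Y^{d+1}\). Subtracting from \(b_{d-1}\) the primitive given by (b), we may assume \(\delta_Yb_{d-1}=0\).

Now suppose \(\delta_Yb_p=0\) with \(p\geq1\). Then \(b_p=\delta_Ysb_p\). Replacing \(b_{p-1}\) by \(b_{p-1}-\delta_Esb_p\) leaves \(\delta_Eb_{p-1}\) unchanged and makes \(\delta_Yb_{p-1}\) vanish. Descending to \(p=0\), we obtain \(\delta_Y(c-\delta_Esb_0)=0\), hence \(c=\delta_Esb_0\). At each step, norms were bounded in terms of \(d\), \(C\) and \(\|c\|\), linearly in the latter.
\end{proof}

\subsection{\texorpdfstring{\(Z\)}{Z}-sets and unknotting}\label{subsec: manifolds}

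Our references are \cite{Bestvina} and \cite[Chapter~4]{Chigogidze} for finite \(n\), and \cite{Chapman} for \(n=\infty\), where restrictions on dimension are void.

A \emph{\(\mu^n\)-manifold} is a separable metrisable space \(M\) covered by open sets homeomorphic to open subsets of \(\mu^n\). A closed set \(P\subset M\) is a \emph{\(Z\)-set} if, for every finite \(k\leq n\), every map \([0,1]^k\to M\) can be approximated by maps missing \(P\). A \emph{\(Z\)-embedding} is an embedding onto a \(Z\)-set. A closed set contained in a countable union of \(Z\)-sets is a \(Z\)-set. A compact subset of an open set \(U\subset M\) is a \(Z\)-set in \(U\) if and only if it is one in \(M\).

\begin{theorem}[Bestvina; Anderson--Chapman]
Let \(1\leq n\leq\infty\) and let \(M\) be a \(\mu^n\)-manifold.
\begin{enumerate}[label=(Z\arabic*),itemsep=0pt]
\item\label{Z1} Let \(T\) be a compactum of dimension at most \(n\), and let \(f\colon T\to M\) restrict to a \(Z\)-embedding on a closed subset \(T_0\). Then \(f\) is a uniform limit of \(Z\)-embeddings that agree with \(f\) on \(T_0\).
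\item\label{Z2} If \(M\) is compact, any \(Z\)-embedding of a \(Z\)-set into \(M\) that is \((n-1)\)-homotopic to the inclusion extends to a homeomorphism of \(M\).
\item\label{Z3} For every open cover \(\mathcal U\) of \(M\) there is an open cover \(\mathcal V\) such that any \(Z\)-embedding of a compact \(Z\)-set that is \(\mathcal V\)-close to the inclusion extends to a homeomorphism that is \(\mathcal U\)-close to the identity.
\end{enumerate}
\end{theorem}

\begin{remark}
In \ref{Z1}, we may require the image of \(T\setminus T_0\) to miss a given compact \(Z\)-set \(W\). To see this, glue \(W\cup f(T_0)\) to \(T\) along \(f|_{T_0}\), and apply \ref{Z1} relative to \(W\cup f(T_0)\). We regard this as part of \ref{Z1}.
\end{remark}

We write \(\LC^{n-1}\) for locally \((n-1)\)-connected. A proper surjection between \(\mu^n\)-manifolds is \(\UV^{n-1}\) if every neighbourhood \(V\) of a fibre contains a neighbourhood \(V'\) of that fibre such that spheres of dimension less than \(n\) in \(V'\) contract in \(V\). This is an intrinsic property of the fibres.

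\begin{theorem}[Bestvina]
Let \(n\) be finite.
\begin{enumerate}[label=(M\arabic*),itemsep=0pt]
\item\label{M1} A non-empty compactum is a \(\mu^n\)-manifold if and only if it is \(n\)-dimensional and \(\LC^{n-1}\), and any two maps of \([0,1]^n\) into it can be approximated by maps with disjoint images. The space \(\mu^n\) is \((n-1)\)-connected.
\item\label{M2} A proper \(\UV^{n-1}\) surjection between \(\mu^n\)-manifolds is \(\mathcal U\)-close to a homeomorphism, for every open cover \(\mathcal U\) of the target.
\item\label{M3} A map between compact connected \(\mu^n\)-manifolds that induces isomorphisms on \(\pi_k\) for \(k<n\) is \((n-1)\)-homotopic to a homeomorphism.
\end{enumerate}
\end{theorem}

\begin{theorem}[Anderson--Schori; Chapman; West]
Let \(M\) be a compact \(Q\)-manifold.
\begin{enumerate}[label=(Q\arabic*),itemsep=0pt]
\item\label{Q1} The projection \(M\times[0,1]\to M\) is homotopic to a homeomorphism.
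\item\label{Q2} We have \(M\cong K\times Q\) for a finite complex \(K\). A homotopy equivalence \(f\) of \(K\) is simple if and only if \(f\times\Id_Q\) is homotopic to a homeomorphism.
\end{enumerate}
\end{theorem}

\subsection{Truncated homotopy}\label{subsec: homotopy}

From now on, \(X\) is a compact connected \(\mu^n\)-manifold with a fixed metric. When \(X=\mu^n\), all the homotopy conditions below hold automatically.

For finite \(n\) we use two standard facts; see \cite[Chapter~V]{Hu}. First, sufficiently close maps from a compactum of dimension at most \(n-1\) into \(X\) are homotopic. Second, a map \(a\) from a compactum \(T\) of dimension \(k\leq n\) into an \(\LC^{n-1}\) metric space has \emph{polyhedral approximations}. These consist of a finite complex \(K\) of dimension at most \(k\), a map \(p\colon T\to K\), and a map \(q\) of \(K\) into an arbitrarily small neighbourhood of \(a(T)\), with \(qp\) arbitrarily close to \(a\). One takes the nerve of a fine cover and builds \(q\) skeleton by skeleton. If \(a\) sends a closed set \(T_0\) into an \(\LC^{n-1}\) compactum \(A\), one can arrange \(p(T_0)\subset L\) and \(q(L)\subset A\) for a subcomplex \(L\).

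We fix a map \(\beta\colon X\to B\) to a connected absolute neighbourhood retract (ANR), such that \(\beta\) induces isomorphisms on \(\pi_k\) for \(k<n\) and \(\pi_k(B)=0\) for \(k\geq n\). For \(n=\infty\), take \(\beta=\Id\). For finite \(n\), take a polyhedral approximation \(qp\) of \(\Id_X\) and lift \(q\), up to homotopy, to a CW approximation \(X'\) of \(X\). Then let \(\beta\) be the composite \(X\to K\to X'\to B\), where \(B\) is an ANR model for the \((n-1)\)st Postnikov section of \(X'\).

\begin{definition}
Let \(f,g\colon T\to X\) be maps from a compactum that agree on a closed set \(T_0\). We write \(f\simeq g\) rel \(T_0\) if \(\beta f\) and \(\beta g\) are homotopic relative to \(T_0\). We omit \(T_0\) when it is empty.
\end{definition}

In an ANR, nearby points are joined by short paths that depend continuously on the endpoints and are constant when the endpoints agree. Also, the restriction \(\Map(T,B)\to\Map(T_0,B)\) is a Serre fibration, by Borsuk's homotopy extension theorem. For \(f,g\) as in the definition, this has three consequences.
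\begin{enumerate}[label=(H\arabic*),itemsep=0pt]
\item\label{H1} If \(f\) and \(g\) are sufficiently close, then \(f\simeq g\) rel \(T_0\).
\item\label{H2} If some homotopy from \(\beta f\) to \(\beta g\) restricts to a null-homotopic loop in \(\Map(T_0,B)\), then \(f\simeq g\) rel \(T_0\).
\item\label{H3} If \(f\simeq g\) rel \(T_0\) and \(f=g\) near \(T_0\), then \(f\simeq g\) rel a closed neighbourhood of \(T_0\).
\end{enumerate}
For \ref{H3}, observe that the tracks of points near \(T_0\) are small loops, and apply \ref{H2}.

\begin{lemma}\label{lem: truncated}
If \(f\simeq g\), then \(f\) and \(g\) are \((n-1)\)-homotopic. The converse holds for self-maps of \(X\).
\end{lemma}
\begin{proof}
We may assume \(n\) finite. For the first assertion, it suffices to treat a domain \(T\) of dimension at most \(n-1\). View a homotopy from \(\beta f\) to \(\beta g\) as a map \(\eta\colon T\to B^{[0,1]}\). Take a polyhedral approximation \((q_0,q_1,q_2)\circ p\) of \((f,g,\eta)\). The endpoints of \(q_2\) are close to \(\beta q_0\) and \(\beta q_1\), so these two maps are homotopic. Since \(\beta\) is \(n\)-connected and \(\dim K\leq n-1\), the maps \(q_0\) and \(q_1\) are homotopic. Finally, \(f\) and \(g\) are close, hence homotopic, to \(q_0p\) and \(q_1p\).

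Conversely, let \(qp\) approximate \(\Id_X\). If \(f\) and \(g\) are \((n-1)\)-homotopic, then \(fq\) and \(gq\) are homotopic on the \((n-1)\)-skeleton of \(K\). As \(\pi_n(B)=0\), we get \(fq\simeq gq\). Thus \(f\simeq fqp\simeq gqp\simeq g\).
\end{proof}

In particular, \ref{Z2} applies to any \(Z\)-embedding \(f\) of a \(Z\)-set with \(f\simeq\Id\), where \(\Id\) also denotes inclusion maps.

\section{Surgery near a core}

The purpose of this section is to extend germs along a core to homeomorphisms that are trivial near a given \(Z\)-set, and to displace the compact sets that miss a core.

\subsection{Cores and relative groups}

For a possibly empty \(Z\)-set \(Z\subset X\), define the groups
\begin{align*}
\HH(Z)&=\{h\in\Homeo(X): h=\Id\text{ on a neighbourhood of }Z\},\\
\GG(Z)&=\{h\in\HH(Z): h\simeq\Id\text{ rel }Z\}.
\end{align*}
Both decrease as \(Z\) increases, and \(\HH(Z)=\Homeo_c(X\setminus Z)\).

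\begin{definition}[Core]
A \emph{core} is the image of a \(Z\)-embedding \(e\colon X\to X\) with \(e\simeq\Id\).
\end{definition}

Applying \ref{Z1} to \(\Id_X\) shows that every \(Z\)-set lies in a core. If \(e,e'\) define cores, then \(e'e^{-1}\simeq\Id\), so \(e'e^{-1}\) extends to a homeomorphism of \(X\). Hence the groups \(\HH(A)\), for \(A\) a core, are all conjugate. Elements of \(\GG(\emptyset)\) send cores to cores. When \(n=\infty\), it follows from \ref{Q1} that every core \(A\) satisfies
\begin{equation}\label{eq: collar}
(X,A)\cong(X\times[0,1],X\times\{0\}).
\end{equation}

\begin{lemma}\label{lem: H=G}
If \(A\) is a core, then \(\HH(A)=\GG(A)\).
\end{lemma}
\begin{proof}
Let \(h\in\HH(A)\). If \(n=\infty\), then \eqref{eq: collar} gives a strong deformation retraction \(r\) onto \(A\), and \(h\simeq hr=r\simeq\Id\) rel \(A\).

Let \(n\) be finite. Take a polyhedral approximation of \(\Id_X\) by maps of pairs \(p\colon(X,A)\to(K,L)\) and \(q\colon(K,L)\to(X,A)\). The inclusion of \(A\) induces isomorphisms on \(\pi_k\) for \(k<n\). Hence \(q\) is homotopic rel \(L\) to a map \(q'\) sending the \((n-1)\)-skeleton into \(A\). The maps \(hq'\) and \(q'\) agree on \(L\) and on this skeleton, and \(\pi_n(B)=0\), so \(hq'\simeq q'\) rel \(L\). Therefore \(hqp\simeq qp\) rel \(A\).

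Join \(\beta h\) to \(\beta hqp\), and \(\beta\) to \(\beta qp\), by short paths. These two homotopies coincide on \(A\). We obtain a homotopy from \(\beta h\) to \(\beta\) whose restriction to \(A\) is a path followed by its reverse, and \ref{H2} applies.
\end{proof}

\begin{lemma}\label{lem: amenable}
If \(W\) is a non-empty finite union of cores, then \(\GG(W)\) is normal in \(\HH(W)\) with amenable quotient.
\end{lemma}
\begin{proof}
Put \(\Lambda=\pi_1(\Map(W,B),\beta|_W)\). By Lemma~\ref{lem: H=G}, each \(h\in\HH(W)\) admits a homotopy \(\eta\) from \(\beta\) to \(\beta h\), and \(\eta|_W\) defines an element of \(\Lambda\). If \(\eta'\) is such a homotopy for \(h'\), then \(\eta'\) followed by \(\eta\circ h'\) is one for \(hh'\). On \(W\) it is the concatenation of the two loops. Similarly, the reverse of \(\eta\circ h^{-1}\) is a homotopy for \(h^{-1}\). Thus the pairs \((h,[\eta|_W])\) form a subgroup of \(\HH(W)\times\Lambda^{\mathrm{op}}\) that surjects onto \(\HH(W)\). By \ref{H2}, it contains \((h,1)\) exactly when \(h\in\GG(W)\). So \(\GG(W)\) is normal, and the quotient is a subquotient of \(\Lambda\).

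It remains to see that \(\Lambda\) is amenable. Embed \(W\) in \(Q\) and extend \(\beta|_W\) to a neighbourhood. Since \(B\) is an ANR, any finitely many elements of \(\Lambda\) come from \(\pi_1(\Map(N,B),\beta)\), for a neighbourhood \(N\cong L\times Q\) of \(W\) with \(L\) a finite complex. We may assume that every component of \(N\) meets \(W\). Each component then contains a core, so its fundamental group surjects onto \(\pi_1(B)\).

Replace \(N\) by \(L\). The image of \(\pi_1\Map(L,B)\) in \(\pi_1\Map(L^{(0)},B)\) lies in a product of copies of the centre of \(\pi_1(B)\). For \(k\geq1\), the kernel of
\[\pi_1\Map(L^{(k)},B)\to\pi_1\Map(L^{(k-1)},B)\]
is a quotient of a product of copies of \(\pi_{k+1}(B)\). Hence \(\pi_1\Map(L,B)\) is solvable, and \(\Lambda\) is locally solvable.
\end{proof}

\subsection{Pushing and compressing}

The next proposition states the two properties of the collar \eqref{eq: collar} that we need, in a form that also holds for finite \(n\).

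\begin{proposition}\label{prop: push}
Let \(A\subset X\) be a core.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item Let \(S\subset X\) be compact and let \(U\) be an open set containing \(S\cap A\). There is an embedding \(\psi\colon X\to X\), equal to the identity outside \(U\), such that \(\psi(X\setminus A)\) is open and \(\psi(S)\cap A=\emptyset\).
\item Let \(K\subset X\setminus A\) be compact. There is a \(Z\)-set \(F\), disjoint from \(A\), such that every neighbourhood of \(F\) contains \(t(K)\) for some \(t\in\HH(A)\).
\end{enumerate}
\end{proposition}

For finite \(n\), the collar is replaced by a double. Let \(X^+=X\cup_AC\), where \(C\) is a second copy of \(X\) glued to the first along \(A\).

\begin{lemma}\label{lem: double}
For finite \(n\), the space \(X^+\) is a \(\mu^n\)-manifold, and there is a \(\UV^{n-1}\) retraction \(R\colon X^+\to X\) with \(R(C)=A\).
\end{lemma}
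\begin{proof}
The space \(X^+\) is \(n\)-dimensional and \(\LC^{n-1}\), because \(X\), \(C\) and \(A\) are. Let \(T\) be the disjoint union of two \(n\)-cubes, let \(f\colon T\to X^+\) be a map, and put \(T_0=f^{-1}(A)\). Approximate \(f|_{T_0}\) by an embedding into \(A\). By the \(\LC^{n-1}\) property, this extends to maps \(f^{-1}(X)\to X\) and \(f^{-1}(C)\to C\) close to \(f\). By \ref{Z1}, both can be taken to be embeddings that send only \(T_0\) into \(A\). Together they embed \(T\), so \ref{M1} applies.

Let \(e\) define \(A\). Choose \(Z\)-embeddings \(e_k\simeq\Id\) converging to \(\Id_X\) so rapidly that \ref{Z3} gives homeomorphisms \(v_k\), within \(2^{-k}\) of the identity, with \(v_ke_k=e_{k+1}\). Choose a homeomorphism \(u_1\) with \(u_1e=e_1\), and put \(u_{k+1}=v_ku_k\). The homeomorphisms \(eu_k\colon X\to A\) converge uniformly to a map \(r\). It is a retraction, since \(eu_ke=ee_k\to e\).

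Given a neighbourhood \(V\) of a point of \(A\), choose smaller neighbourhoods with \(\overline{V_3}\subset V_2\subset V_1\subset\overline{V_1}\subset V\) such that spheres of dimension less than \(n\) in \(V_2\) contract in \(V_1\). For large \(k\), the homeomorphism \(eu_k\) sends \(r^{-1}(V_3)\) into \(V_2\), and its inverse sends \(V_1\) into \(r^{-1}(V)\). So \(r\) is \(\UV^{n-1}\). Define \(R\) to be the identity on \(X\) and \(r\) on \(C\). Its fibres are points or fibres of \(r\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: push}]
Suppose first that \(n=\infty\), and use the coordinates \eqref{eq: collar}. Choose a continuous function \(\lambda\colon A\to[0,1)\), positive on \(S\cap A\), with \(\{y\}\times[0,\lambda(y)]\subset U\) whenever \(\lambda(y)>0\). Then
\[\psi(y,s)=\big(y,\max\{s,(s+\lambda(y))/2\}\big)\]
satisfies (i). For (ii), take \(F=X\times\{1\}\) and reparametrise the interval.

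Now let \(n\) be finite. For (i), choose a compact neighbourhood \(P\subset U\) of \(S\cap A\) in \(A\), and \(0<\varepsilon<\dist(S,A\setminus P)\). Put \(\tau(x)=\min\{\varepsilon,\dist(x,X\setminus U)\}\). We claim that there is a homeomorphism \(\theta\colon R^{-1}(U)\to U\) with
\begin{equation}\label{eq: theta}
\dist(\theta(x),R(x))<\tau(R(x))\quad\text{for all }x,\qquad\theta^{-1}(P)\subset C\setminus A.
\end{equation}
Indeed, \ref{Z1} gives a \(Z\)-embedding \(\sigma\colon P\to C\setminus A\) close to the inclusion, and \ref{M2} gives a homeomorphism \(\theta_0\colon R^{-1}(U)\to U\) as close to \(R\) as we wish. Then \(\theta_0\sigma\) is a \(Z\)-embedding close to the inclusion of \(P\). By \ref{Z3} in \(U\), it extends to a homeomorphism \(v\) of \(U\) as close to the identity as we wish. Take \(\theta=v^{-1}\theta_0\).

Define \(\psi=\theta\) on \(U\subset R^{-1}(U)\) and \(\psi=\Id\) on \(X\setminus U\). By \eqref{eq: theta}, this is an embedding whose image misses \(P\) and which moves points by less than \(\varepsilon\). Hence \(\psi(S)\cap A=\emptyset\). The complement of \(\psi(X\setminus A)\) is
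\[(A\setminus U)\cup\theta\big(C\cap R^{-1}(U)\big).\]
The second set is closed in \(U\). If \(x_i\in C\cap R^{-1}(U)\) and \(\theta(x_i)\to y\notin U\), then \(R(x_i)\) leaves every compact subset of \(U\). Thus \(\tau(R(x_i))\to0\) and \(y=\lim R(x_i)\in A\). So this complement is closed, which proves (i).

For (ii), carry out the construction with \(S=X\), \(U=X\setminus K\) and \(P=A\). Extended by the identity on \(K\), the map \(\theta\) is a homeomorphism \(X^+\to X\). Let \(N\subset C\setminus A\) be a compact neighbourhood of \(\theta^{-1}(A)\). Exchanging the two halves in Lemma~\ref{lem: double} gives a \(\UV^{n-1}\) retraction \(R'\colon X^+\to C\) with \(R'(X)=A\). Apply \ref{M2} over \(C\setminus N\), with control tending to zero at \(N\). We obtain homeomorphisms \(\theta_k\colon X^+\to C\) that fix \(N\) pointwise and converge uniformly to \(R'\). Put
\[t_k=\theta\,\theta_1^{-1}\theta_k\,\theta^{-1},\qquad F=\theta\,\theta_1^{-1}(A).\]
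Each \(t_k\) fixes pointwise the neighbourhood \(\theta(N)\) of \(A\). The set \(F\) is the image of a \(Z\)-set of \(C\) under a homeomorphism \(C\to X\), and it misses \(\theta(N)\). Finally, \(R'(\theta^{-1}(K))\subset A\), so every neighbourhood of \(F\) contains \(t_k(K)\) for large \(k\).
\end{proof}

An embedding \(\psi\) as in (i) maps \(U\) into itself. If \(h\in\Homeo(X)\) fixes \(A\) pointwise, we set
\[\psi_*h=\begin{cases}\psi h\psi^{-1}&\text{on }\psi(X),\\ \Id&\text{on }X\setminus\psi(X\setminus A).\end{cases}\]
The two closed sets cover \(X\) and meet in \(\psi(A)\), where the formulas agree. So \(\psi_*h\) is a homeomorphism, with support \(\psi(\supp\,h)\). Moreover,
\begin{equation}\label{eq: agree}
\psi_*h(x)=h(x)\qquad\text{whenever }x\notin U\text{ and }h(x)\notin U.
\end{equation}

\subsection{Extension of embeddings and germs}

\begin{lemma}\label{lem: embeddings}
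Let \(P,W\) be \(Z\)-sets and let \(P_0\) be a closed neighbourhood of \(P\cap W\) in \(P\). Let \(f\colon P\to X\) be a \(Z\)-embedding such that \(f=\Id\) on \(P_0\), \(f\simeq\Id\) rel \(P_0\), and \(f(P\setminus W)\cap W=\emptyset\). Then \(f\) extends to an element of \(\GG(W)\).
\end{lemma}
\begin{proof}
By \ref{Z1}, there is a core \(A\supset W\) with \(A\cap(P\cup f(P))\subset W\). Let \(P_1\) be the closure of \(P\setminus P_0\). The compact set \(P_1\cup f(P_1)\) misses \(A\), so it misses the closure of some open neighbourhood \(U\) of \(A\). Thus \(P\cap\overline U\subset P_0\) and \(f(P\setminus U)\cap U=\emptyset\). Apply Proposition~\ref{prop: push}(i) with \(S=X\) to obtain \(\psi\).

The set \(P'=A\cup\psi^{-1}(P)\) is closed. It is a countable union of \(Z\)-sets, because \(\psi\) is an open embedding on \(X\setminus A\). So \(P'\) is a \(Z\)-set, and \(P'\setminus U=P\setminus U\). Define \(f'\colon P'\to X\) to be \(f\) on \(P'\setminus U\) and the identity on \(P'\cap\overline U\). This is a \(Z\)-embedding. The homotopy for \(f\), extended by the constant homotopy, shows that \(f'\simeq\Id\). By \ref{Z2}, \(f'\) extends to a homeomorphism \(h\), which fixes \(A\) pointwise.

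The support of \(u=\psi_*h\) misses \(A\), so \(u\in\HH(A)=\GG(A)\subset\GG(W)\). On \(P\setminus U\) we have \(u=f\), by \eqref{eq: agree}. A point of \(P\cap U\) either lies outside \(\psi(X)\) or is the image under \(\psi\) of a point of \(P'\cap U\). In both cases it is fixed by \(u\), as it is by \(f\).
\end{proof}

\begin{lemma}\label{lem: germs}
Let \(A\) be a core and \(W\) a \(Z\)-set. If \(\varphi\in\GG(A\cap W)\) satisfies \(\varphi(A\setminus W)\cap W=\emptyset\), then some element of \(\HH(W)\) agrees with \(\varphi\) on a neighbourhood of \(A\).
\end{lemma}
\begin{proof}
By \ref{H3} and Lemma~\ref{lem: embeddings}, there is \(u\in\GG(W)\) with \(u|_A=\varphi|_A\). Then \(h=\varphi^{-1}u\) fixes \(A\) pointwise and is the identity near \(A\cap W\). Put \(S=\supp\,h\). The compact set \(S\cap A\) misses \(W\). It consists of fixed points of \(h\), so it also misses \(h(W)\). Choose an open set \(U\supset S\cap A\) whose closure misses \(W\cup h(W)\), and let \(\psi\) be given by Proposition~\ref{prop: push}(i).

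Consider \(\chi=\varphi\circ\psi_*h\). The support \(\psi(S)\) of \(\psi_*h\) misses \(A\), so \(\chi=\varphi\) near \(A\). Near \(W\), equation \eqref{eq: agree} gives \(\chi=\varphi h=u=\Id\).
\end{proof}

\subsection{Displacement}

\begin{proposition}\label{prop: core acyclic}
If \(A\) is a core, then \(\HH(A)\) is boundedly acyclic.
\end{proposition}
\begin{proof}
A finitely generated subgroup of \(\HH(A)\) is supported in a compact set \(K\subset X\setminus A\). Perturbing an embedding that defines \(A\) by means of \ref{Z1}, we find a \(Z\)-embedding \(e\simeq\Id\) of \(X\) whose image misses \(K\cup A\). Let \(V\) be an open neighbourhood of \(e(X)\) whose closure misses \(K\cup A\).

Apply Proposition~\ref{prop: push}(ii) to \(K'=K\cup\overline V\), obtaining a \(Z\)-set \(F\). By Lemma~\ref{lem: embeddings}, \(e|_F\) extends to some \(u\in\HH(A)\). Choose \(t_0\in\HH(A)\) with \(t_0(K')\subset u^{-1}(V)\), and put \(t=ut_0\). Then \(t(K')\subset V\), so \(t^p(K)\subset V\) is disjoint from \(K\) for every \(p\geq1\). Theorem~\ref{thm: ccc} now applies.
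\end{proof}

\section{The complex of germs}

We now let \(\GG(Z)\) act on germs along a core, verify the hypotheses of Proposition~\ref{prop: double complex}, and deduce the results of the introduction.

\subsection{Construction}

Fix a \(Z\)-set \(Z\) and a core \(A\supset Z\). Put
\[\Gamma=\GG(Z),\qquad Y=\Gamma/\GG(A).\]
By Lemma~\ref{lem: H=G}, two elements of \(\Gamma\) have the same coset exactly when they agree near \(A\). We write \([g]\) for the coset of \(g\). For a non-empty finite set \(\Sigma\subset Y\), let
\[W_\Sigma=\bigcup_{[g]\in\Sigma}g(A).\]
This is a finite union of cores, each of which contains \(Z\). The stabiliser of \([g]\) is \(g\HH(A)g^{-1}=\HH(g(A))\). Hence
\begin{equation}\label{eq: stab}
\{h\in\Gamma: hy=y\text{ for all }y\in\Sigma\}=\HH(W_\Sigma).
\end{equation}

For \(j\geq1\), let \(A_j=\{x\in A:\dist(x,Z)\leq1/j\}\), which is empty if \(Z\) is. By \ref{H3}, \(\Gamma\) is the increasing union of the groups \(\GG(A_j)\). We call \(j\) \emph{large for \(\Sigma\)} if every coset in \(\Sigma\) has a representative in \(\GG(A_j)\). This holds for all but finitely many \(j\).

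By \ref{Z1} and \ref{H1}, there is a \(Z\)-embedding \(f_j\colon A\to X\) with \(f_j=\Id\) on \(A_j\), \(f_j\simeq\Id\) rel \(A_j\), and \(f_j(A\setminus A_j)\cap A=\emptyset\). By Lemma~\ref{lem: embeddings}, it extends to some \(k_j\in\Gamma\). We fix these elements, and define the set of \emph{cone points}
\[\CC_j(\Sigma)=\big\{[uk_j]: u\in\GG(A_j),\ uk_j(A\setminus A_j)\cap W_\Sigma=\emptyset\big\}.\]

\begin{lemma}\label{lem: cone points}
The following properties hold.
\begin{enumerate}[label=(C\arabic*),itemsep=0pt]
\item\label{C1} If \(\Sigma\subset\Sigma'\), then \(\CC_j(\Sigma')\subset\CC_j(\Sigma)\).
\item\label{C2} If \(h\in\GG(A_j)\), then \(h\,\CC_j(\Sigma)=\CC_j(h\Sigma)\).
\item\label{C3} If \(j\) is large for \(\Sigma\), then \(\CC_j(\Sigma)\neq\emptyset\).
\item\label{C4} If \(j\) is large for \(\Sigma\), then \(\CC_j(\Sigma)\) lies in a single orbit of \(\HH(W_\Sigma)\).
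\end{enumerate}
\end{lemma}
\begin{proof}
The first two are immediate. Suppose that \(j\) is large for \(\Sigma\). Then \(A_j\) has an open neighbourhood \(V\) on which chosen representatives of all cosets in \(\Sigma\) are the identity. Hence \(W_\Sigma\cap V=A\cap V\), and in particular \(A_j\subset W_\Sigma\).

For \ref{C3}, put \(P=k_j(A)\) and choose a closed neighbourhood \(P_0\subset V\) of \(A_j\) in \(P\). Since \(P\cap A=A_j\), we have \(P_0\cap W_\Sigma=A_j\). By \ref{Z1} and \ref{H1}, there is a \(Z\)-embedding \(f\colon P\to X\) with \(f=\Id\) on \(P_0\), \(f\simeq\Id\) rel \(P_0\), and \(f(P\setminus P_0)\cap W_\Sigma=\emptyset\). Thus \(f(P\setminus A_j)\) misses \(W_\Sigma\). Lemma~\ref{lem: embeddings} extends \(f\) to \(u\in\GG(A_j)\), and \([uk_j]\in\CC_j(\Sigma)\).

For \ref{C4}, let \([uk_j]\) and \([u'k_j]\) be cone points, with \(u,u'\) as in the definition. The core \(A'=uk_j(A)\) meets \(W_\Sigma\) exactly in \(A_j\). The element \(\varphi=u'u^{-1}\) belongs to \(\GG(A_j)\), and
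\[\varphi(A'\setminus W_\Sigma)=u'k_j(A\setminus A_j)\]
misses \(W_\Sigma\). By Lemma~\ref{lem: germs}, some \(\chi\in\HH(W_\Sigma)\) agrees with \(\varphi\) near \(A'\). Then \(\chi[uk_j]=[u'k_j]\).
\end{proof}

\subsection{Coning off}

\begin{proposition}\label{prop: cone}
For \(d\geq1\), every cocycle \(c\in\ell^\infty(Y^{d+1})^\Gamma\) has an invariant primitive of norm at most \(\|c\|\).
\end{proposition}
\begin{proof}
Fix a non-principal ultrafilter \(\omega\) on the positive integers. Given \(y_1,\dots,y_d\in Y\), use \ref{C3} to choose \(z_j\in\CC_j(\{y_1,\dots,y_d\})\) for all large \(j\), and set
\[b(y_1,\dots,y_d)=\lim_{j\to\omega}c(z_j,y_1,\dots,y_d).\]
By \ref{C4}, \eqref{eq: stab} and the invariance of \(c\), this does not depend on the choice of the \(z_j\). Clearly \(\|b\|\leq\|c\|\). Every \(h\in\Gamma\) lies in \(\GG(A_j)\) for all but finitely many \(j\), so \(b\) is invariant by \ref{C2}.

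Given \(y_0,\dots,y_d\), choose \(z_j\in\CC_j(\{y_0,\dots,y_d\})\). By \ref{C1}, these points can be used to compute \(b\) on every face. The cocycle identity reads
\[c(y_0,\dots,y_d)=\sum_{i=0}^d(-1)^ic(z_j,y_0,\dots,\widehat{y_i},\dots,y_d),\]
and passing to the limit gives \(c=\delta b\).
\end{proof}

\subsection{Proofs of the main results}

\begin{theorem}\label{thm: uniform}
For every \(d\geq1\) there is a constant \(C_d<\infty\), depending only on \(d\) and \(X\), such that \(m_d(\GG(Z))<C_d\) for every \(Z\)-set \(Z\subset X\). In particular, all the groups \(\GG(Z)\) are boundedly acyclic.
\end{theorem}
\begin{proof}
Suppose that \(C_q\) exists for \(1\leq q<d\), which is no assumption when \(d=1\). Fix \(Z\), and let \(\Gamma=\GG(Z)\) act on \(Y\) as above.

The stabiliser of a point of \(Y\) is conjugate to \(\HH(A)\). By Proposition~\ref{prop: core acyclic} and Lemma~\ref{lem: moduli}, the number \(m_d(\HH(A))\) is finite. It is the same for all cores, so it does not depend on \(Z\).

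For \(1\leq p<d\), the stabiliser of a point of \(Y^{p+1}\) is \(\HH(W)\) for a finite union \(W\) of cores, by \eqref{eq: stab}. Lemmas~\ref{lem: amenable} and~\ref{lem: moduli}, together with the induction hypothesis for the \(Z\)-set \(W\), give
\[m_{d-p}(\HH(W))\leq m_{d-p}(\GG(W))<C_{d-p}.\]
Thus hypothesis (a) of Proposition~\ref{prop: double complex} holds with a constant independent of \(Z\). Hypothesis (b) is Proposition~\ref{prop: cone}. This provides \(C_d\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
For \(X=\mu^n\), we can take \(B\) to be a point if \(n\) is finite, while \(B=Q\) is convex if \(n=\infty\). In both cases \(\GG(Z)=\HH(Z)=\Homeo_c(\mu^n\setminus Z)\), so Theorem~\ref{thm: uniform} applies. The full homeomorphism group is the case \(Z=\emptyset\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: manifolds}]
The natural homomorphism \(\Homeo(X)\to\EE(X)\) is onto, by \ref{M3} or \ref{Q2}. By Lemma~\ref{lem: truncated}, its kernel is \(\GG(\emptyset)\), which is boundedly acyclic by Theorem~\ref{thm: uniform}. A group has the same bounded cohomology as its quotient by a boundedly acyclic normal subgroup \cite[Proposition~2.4]{MN}.
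\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: out}]
We check that the natural map \(\EE(X)\to\Out(\pi_1X)\) is bijective. Here \(B\) is aspherical. Let \(h\) be a homeomorphism inducing an inner automorphism, and let \(qp\) be a close polyhedral approximation of \(\Id_X\). Then \(hq\simeq q\), so \(h\simeq hqp\simeq qp\simeq\Id\). This proves injectivity. Next, let \(\alpha\) be an automorphism of \(\pi_1X\). Since \(\dim K\leq2\), some map \(q'\colon K\to X\) induces \(\alpha q_*\). Then \(q'p\) induces \(\alpha\) up to conjugation, which proves surjectivity.
\end{proof}

\begin{thebibliography}{CFLM}

\bibitem[And]{Andritsch} K.~Andritsch, \emph{Bounded cohomology of groups acting on Cantor sets}, arXiv:2210.00459.

\bibitem[Bes]{Bestvina} M.~Bestvina, \emph{Characterizing \(k\)-dimensional universal Menger compacta}, Mem. Amer. Math. Soc. 71 (1988), no.~380.

\bibitem[BHW]{BHW} J.~Bowden, S.~Hensel and R.~Webb, \emph{Quasi-morphisms on surface diffeomorphism groups}, J. Amer. Math. Soc. 35 (2022).

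\bibitem[CFLM]{CFLM} C.~Campagnolo, F.~Fournier-Facio, Y.~Lodha and M.~Moraschini, \emph{An algebraic criterion for the vanishing of bounded cohomology}, arXiv:2311.16259.

\bibitem[Cha]{Chapman} T.~A.~Chapman, \emph{Lectures on Hilbert cube manifolds}, CBMS Regional Conference Series in Mathematics 28, Amer. Math. Soc., 1976.

\bibitem[Chi]{Chigogidze} A.~Chigogidze, \emph{Inverse spectra}, North-Holland, 1996.

\bibitem[FMN]{FMN} F.~Fournier-Facio, N.~Monod and S.~Nariman, \emph{The bounded cohomology of transformation groups of Euclidean spaces and discs}, with an appendix by A.~Kupers, arXiv:2405.20395.

\bibitem[Hu]{Hu} S.-T.~Hu, \emph{Theory of retracts}, Wayne State University Press, 1965.

\bibitem[KS]{KS} R.~Kirby and L.~Siebenmann, \emph{Foundational essays on topological manifolds, smoothings, and triangulations}, Annals of Mathematics Studies 88, 1977.

\bibitem[Mat]{Mather} J.~Mather, \emph{The vanishing of the homology of certain groups of homeomorphisms}, Topology 10 (1971).

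\bibitem[MM]{MM} S.~Matsumoto and S.~Morita, \emph{Bounded cohomology of certain groups of homeomorphisms}, Proc. Amer. Math. Soc. 94 (1985).

\bibitem[Mon]{Monod} N.~Monod, \emph{Lamplighters and the bounded cohomology of Thompson's group}, Geom. Funct. Anal. 32 (2022).

\bibitem[MN]{MN} N.~Monod and S.~Nariman, \emph{Bounded and unbounded cohomology of homeomorphism and diffeomorphism groups}, Invent. Math. 232 (2023).

\bibitem[ST]{ST} V.~Sergiescu and T.~Tsuboi, \emph{Acyclicity of the groups of homeomorphisms of the Menger compact spaces}, Amer. J. Math. 118 (1996).

\bibitem[Tsu]{Tsuboi} T.~Tsuboi, \emph{Homeomorphism groups of commutator width one}, Proc. Amer. Math. Soc. 141 (2013).

\bibitem[Zho]{Zhou} Z.~Zhou, \emph{Bounded cohomology of diffeomorphism groups of higher dimensional spheres}, arXiv:2411.14059.

\end{thebibliography}

\end{document}
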